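\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Kt}{\widetilde{K}}
\DeclareMathOperator{\Sort}{Sort}
\DeclareMathOperator{\depth}{depth}

\title{Color Refinement Distinguishes Connected Rooted Graphs\\ with Three Excluded Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coste, Csik\'os and Viennot recently proved that color refinement is a complete isomorphism test for connected rooted outerplanar graphs. They asked whether this remains true for $K_{2,3}$-minor-free graphs and for outerplanar multigraphs. We answer both questions positively, and we find the exact limit of their theorem among the classes closed under topological minors and under gluing at a vertex.

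Color refinement distinguishes the connected rooted graphs of such a class if and only if the class avoids three graphs: the theta graph with paths of lengths $2,3,3$, the wheel with four spokes, and the cube minus a vertex. The same condition decides whether the $(1,1)$-WL test is complete on the class. The largest class satisfying it contains all $K_{2,3}$-minor-free graphs, every $K_{2,n}$, and some non-planar graphs. For multigraphs, with neighbors counted with multiplicity, the corresponding largest class is that of outerplanar graphs.

The main tool is a sorting lemma, which orders all color classes simultaneously so that the graph is given by a closed formula in its color graph. In the outerplanar case the outer face provides the order, which gives a half-page proof of the original theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The graph isomorphism problem is to decide whether two finite graphs differ only by the names of their vertices. It can be solved in quasipolynomial time~\cite{Babai}, and no polynomial-time algorithm is known. Most practical methods begin with the following procedure, also called the $1$-dimensional Weisfeiler--Leman algorithm.

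\begin{description}
\item[Color Refinement (CR)] starts from a vertex coloring. In each round, the color of every vertex is replaced by the pair formed by that color and the multiset of colors of its neighbors. The procedure stops when no color class splits.
\end{description}

Two graphs are \emph{CR-equivalent} if CR, run on their disjoint union, gives them the same multiset of colors. Isomorphic graphs are CR-equivalent, but so are a hexagon and a pair of triangles. We study the classes within which this second situation cannot occur.

\subsection{Identifying and distinguishing}

A test \emph{identifies} a graph if it separates it from all non-isomorphic graphs. It \emph{distinguishes} a class if it separates any two non-isomorphic members. The graphs identified by CR were characterized in~\cite{AKRV,KSS}. For planar graphs, the bound of Kiefer, Ponomarenko and Schweitzer~\cite{KPS} has just been improved by Garc\'ia, Montealegre, R\'ios-Wilson and Valenzuela~\cite{GMRV}, who show that the $2$-dimensional algorithm ($2$-WL) identifies all of them.

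A cheaper way to strengthen CR is to give one vertex, the \emph{root}, its own initial color. Trying all roots gives the $(1,1)$-WL test of Rattan and Seppelt~\cite{RS}, which is weaker than $2$-WL. Graphs $G$ and $H$ are \emph{$(1,1)$-WL equivalent} if some bijection $\varphi\colon V(G)\to V(H)$ makes the rooted graphs $(G,v)$ and $(H,\varphi(v))$ CR-equivalent for all~$v$.

The closest earlier work is that of Coste, Csik\'os and Viennot~\cite{CCV}. They prove that CR distinguishes connected rooted outerplanar graphs, and deduce that $(1,1)$-WL distinguishes outerplanar graphs. They observe that the first result fails for series-parallel graphs, and leave open whether it holds for $K_{2,3}$-minor-free graphs and for outerplanar multigraphs~\cite[Section~1.3]{CCV}.

\subsection{Our result}

Let $\Theta$ consist of two vertices joined by internally disjoint paths of lengths $2$, $3$ and~$3$. Let $W_4$ be the wheel with four spokes, and let $Q_3^-$ be the cube minus a vertex (Figure~\ref{fig:three}). We write $\cS$ for the class of graphs that contain no subdivision of any of these three graphs.

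\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt},thick]
\begin{scope}
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw (0:1)--(180:1);
\foreach \a in {0,60,...,300} {\node[v] at (\a:1) {};}
\node[v] at (0,0) {}; \node at (0,-1.35) {$\Theta$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw (45:1.2)--(135:1.2)--(225:1.2)--(315:1.2)--cycle;
\foreach \a in {45,135,225,315} {\draw (0,0)--(\a:1.2); \node[v] at (\a:1.2) {};}
\node[v] at (0,0) {}; \node at (0,-1.35) {$W_4$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\foreach \a in {0,120,240} {\draw (0,0)--(\a:1);}
\foreach \a in {0,60,...,300} {\node[v] at (\a:1) {};}
\node[v] at (0,0) {}; \node at (0,-1.35) {$Q_3^-$};
\end{scope}
\end{tikzpicture}
\caption{The three obstructions.}\label{fig:three}
\end{figure}

\begin{theorem}\label{thm:main}
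Color refinement distinguishes the connected rooted graphs of~$\cS$.
\end{theorem}

Each obstruction contains a subdivision of $K_{2,3}$, so Theorem~\ref{thm:main} covers all $K_{2,3}$-minor-free graphs. The class $\cS$ also contains every $K_{2,n}$, the prism, and the non-planar graph~$K_{3,3}$. As the obstructions are $2$-connected, $\cS$ is closed under \emph{$1$-sums}, that is, under gluing two graphs at a vertex. Our second theorem shows that no larger class of this kind will do.

\begin{theorem}\label{thm:class}
Let $\cG$ be a class closed under topological minors and $1$-sums. The following are equivalent:
\begin{enumerate}
\item[(a)] CR distinguishes the connected rooted graphs of $\cG$;
\item[(b)] $(1,1)$-WL distinguishes $\cG$;
\item[(c)] $\cG$ contains none of $\Theta$, $W_4$, $Q_3^-$, that is, $\cG\subseteq\cS$.
\end{enumerate}
\end{theorem}

This applies in particular to every minor-closed class whose excluded minors are $2$-connected. If one of the two graphs being compared is outerplanar, a single obstruction suffices.

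\begin{theorem}\label{thm:onesided}
A connected rooted outerplanar graph is isomorphic to every CR-equivalent rooted graph that has no $\Theta$ minor.
\end{theorem}

Here the comparison class is the largest possible among all minor-closed classes, because $\Theta$, suitably rooted, is CR-equivalent to an outerplanar graph~\cite[Figure~2]{CCV}.

For the second question of~\cite{CCV}, we run CR on loopless multigraphs by counting each neighbor as many times as there are edges to it.

\begin{theorem}\label{thm:multi}
Let $\cG$ be a class closed under topological minors and $1$-sums. Color refinement distinguishes the connected rooted multigraphs with underlying graph in $\cG$ if and only if all graphs of $\cG$ are outerplanar.
\end{theorem}

The positive part carries over to any stronger variant of CR, such as the one that treats multiplicities as edge colors.

\smallskip
\noindent\textbf{Our approach.}
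As in~\cite{CCV}, we rebuild a graph from its color graph, which records the sizes of the stable color classes and the degrees between them. Earlier inversion algorithms~\cite{Otto,KSS} return some graph with the given color graph, possibly outside the class under study. The algorithm of~\cite{CCV} returns the outerplanar one, block by block, using the fact that each block is either injectively colored or mirror symmetric. That dichotomy already fails for~$K_4$, and we do not use blocks. We show instead that the edges between two color classes, or inside one, form disjoint bicliques or cliques, and that all these can be laid out from left to right at the same time. The color graph then leaves no choice.

\subsection{Perspectives}

Theorem~\ref{thm:class} needs some hypothesis such as closure under $1$-sums, to rule out isolated exceptions. For example, $\cS\cup\{W_4\}$ is closed under topological minors and satisfies~(a), since a rooted $W_4$ is determined by its degrees. We do not classify the classes that are not closed under $1$-sums. The Sorting Lemma below, which excludes only~$\Theta$, may be a starting point for that problem.

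\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:structure} states the two structural lemmas. Section~\ref{sec:canon} derives Theorems~\ref{thm:main} and~\ref{thm:onesided} from them, and Section~\ref{sec:optimal} proves Theorem~\ref{thm:class}. Section~\ref{sec:multi} treats multigraphs and depends only on Section~\ref{sec:prelim}. The structural lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
Graphs are finite and, outside Section~\ref{sec:multi}, simple. The length of a path is its number of edges. A graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of~$H$; otherwise $G$ is \emph{$H$-free}. A graph of maximum degree~$3$ is a minor of $G$ exactly when it is a topological minor of~$G$. Hence being $\Theta$-free and being $Q_3^-$-free are preserved by contractions.

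\smallskip
\noindent\textbf{Equitable colorings and the color graph.}
A coloring $c$ with classes $C_i$ is \emph{equitable} if the number $K_{ij}$ of edges from a vertex of $C_i$ to $C_j$ depends only on $i$ and~$j$. Following~\cite{CCV}, the \emph{color graph} $K$ consists of these numbers and of the sizes $w_i=|C_i|$. Note that $w_iK_{ij}=w_jK_{ji}$. We write $\Kt$ for the simple graph on the colors in which $i\ne j$ are adjacent when $K_{ij}>0$.

CR computes the coarsest equitable refinement of the initial coloring. Consequently, two rooted graphs are CR-equivalent if and only if they have equitable colorings with the same color graph in which the two roots form singleton classes of the same color; see, e.g.,~\cite{RSU}.

By equitability, every walk of $\Kt$ starting at $c(v)$ lifts to a walk of $G$ starting at~$v$. So the colors of a component of $G$ form a component of~$\Kt$. If $\{r\}$ is a color class, it follows that $G$ is connected if and only if $\Kt$ is, and that the distance $\depth(v)$ from $v$ to $r$ depends only on $c(v)$, as in~\cite[Lemma~3.1]{CCV}. All these facts also hold for multigraphs.

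\smallskip
\noindent\textbf{Pieces and sortings.}
Let $K_{ij}>0$, where $i=j$ is allowed. The edges whose ends have colors $i$ and $j$ form an \emph{edge class}. Its \emph{pieces} are the components of the graph that it forms on $C_i\cup C_j$. An equitably colored graph is \emph{full} if every piece is complete bipartite (when $i\ne j$) or complete (when $i=j$).

A \emph{sorting} is a choice of a linear order on each color class with the following property: the pieces of every edge class can be listed so that, within each color class, the vertices of earlier pieces precede those of later pieces. A graph is \emph{sortable} if it has a sorting, and \emph{sorted} if one has been fixed.

Fullness and sortings are inherited when we delete a color class, delete an edge class, or pass to a component. Reversing all orders of a sorting gives a sorting. So does concatenating sortings of the components, taken in any order.

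\section{Main structural properties}\label{sec:structure}

\noindent\textbf{The shape of the pieces.}
The first lemma, proved in Appendix~\ref{app:full}, is the only place where we need to exclude $W_4$ and~$Q_3^-$.

\begin{lemma}[Fullness Lemma]\label{lem:full}
Let $G\in\cS$ be connected, and let $c$ be an equitable coloring of $G$ with a singleton class. Then $(G,c)$ is full.
\end{lemma}

\noindent\textbf{The arrangement of the pieces.}
Fullness determines each edge class separately, but says nothing about how different edge classes fit together. For instance, three perfect matchings among three classes of size two may form either two triangles or a hexagon. Excluding $\Theta$ removes all such freedom.

\begin{lemma}[Sorting Lemma]\label{lem:sort}
Let $G$ be connected and $\Theta$-free, and let $c$ be an equitable coloring of $G$ with a singleton class. If $(G,c)$ is full, then it is sortable.
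\end{lemma}

The proof, in Appendix~\ref{app:sort}, is by induction. We remove the root and a class $Z$ adjacent to it, sort the remaining components, and order $Z$ so that each component is attached to consecutive vertices. A component may then have one set of attachments on its left and another on its right. In that case it must be sorted again to respect this division, which is the purpose of Appendix~\ref{app:split}.

\section{Distinguishing through Inversion and Canonization}\label{sec:canon}

Given a color graph $K$, let $\Sort(K)$ have a vertex $(i,x)$ of color $i$ for each color $i$ and each integer $0\le x<w_i$. Distinct vertices $(i,x)$ and $(j,y)$ are adjacent if and only if
\begin{equation}\label{eq:sort}
K_{ij}>0\qquad\text{and}\qquad
\Bigl\lfloor \frac{x}{K_{ji}+\delta_{ij}}\Bigr\rfloor
=\Bigl\lfloor \frac{y}{K_{ij}+\delta_{ij}}\Bigr\rfloor ,
\end{equation}
where $\delta_{ij}$ is the Kronecker delta. In a full graph, a piece with colors $i$ and $j$ has $K_{ji}+\delta_{ij}$ vertices of color~$i$. Numbering each class in order therefore shows that \emph{a full sortable graph with color graph $K$ is color-preserving isomorphic to $\Sort(K)$}.

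\begin{theorem}[Inversion]\label{thm:inv}
Let $G\in\cS$, and let $c$ be an equitable coloring of $G$ with color graph~$K$. Suppose that in every component of $G$ some color occurs exactly once. Then $(G,c)$ is color-preserving isomorphic to $\Sort(K)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:full} and~\ref{lem:sort}, every component is full and sortable. Hence so is~$G$.
\end{proof}

The hypothesis on components is the pseudo-rootedness of~\cite[Section~5.2]{CCV}, so the results of that section also extend to~$\cS$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two CR-equivalent connected rooted graphs of $\cS$ have equitable colorings with a common color graph~$K$. Both are isomorphic to $\Sort(K)$, and both isomorphisms map the root to the only vertex of the root color.
\end{proof}

\begin{corollary}[Canonization]
A canonical form of a connected rooted graph of $\cS$ with $n$ vertices and $m$ edges can be computed in time $O((n+m)\log n)$.
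\end{corollary}

\begin{proof}
The stable coloring, with canonical color names, can be computed in this time~\cite{BBG}. From its color graph, $\Sort(K)$ is written down piece by piece in linear time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $G$ be the outerplanar graph, $H$ the other graph, and $K$ a common color graph. Since $\Kt$ is connected, so is~$H$.

Suppose that a piece of $G$ with colors $i,j$ contains a cycle, where $\depth(i)\le\depth(j)$. Then $i$ is not the root color. Contracting the vertices of depth less than $\depth(i)$ gives a vertex outside the cycle that is adjacent to all of~$C_i$. This yields a $K_4$ minor if $i=j$ and a $K_{2,3}$ minor otherwise, a contradiction.

So the pieces of $G$ are trees, and they have leaves. Thus $\min(K_{ij},K_{ji})\le1$ for all $i,j$. The pieces of any graph with color graph $K$ are then single edges or stars. Hence $G$ and $H$ are full, and Lemma~\ref{lem:sort} shows that both are isomorphic to $\Sort(K)$.
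\end{proof}

\section{Non-connected graphs and optimality}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:main} says that (c) implies~(a).

To see that (a) implies (b), we argue as in~\cite[Section~5.1]{CCV}. Let $\varphi$ witness the $(1,1)$-WL equivalence of $G,H\in\cG$. The component of a root consists of all vertices whose color is connected to the root color in~$\Kt$. So the components of $v$ and $\varphi(v)$, rooted at these vertices, are CR-equivalent, and they are isomorphic by~(a). Hence the components of each isomorphism type cover equally many vertices in $G$ and in~$H$, and $G\cong H$.

Finally, suppose that (c) fails. According to the obstruction contained in~$\cG$, we define rooted graphs $F_0$ and $F_1$, each obtained by joining a new root to some vertices of disjoint cycles. The first pair is that of~\cite[Figure~2]{CCV}.
\begin{center}
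\begin{tabular}{c|c|c|c}
obstruction & cycles of $F_0$ & cycles of $F_1$ & neighbors of the root\\ \hline
$\Theta$ & one $6$-cycle & two triangles & every third vertex\\
$W_4$ & three $4$-cycles & four triangles & every vertex\\
$Q_3^-$ & two $6$-cycles & three $4$-cycles & every second vertex
\end{tabular}
\end{center}
In each row, $F_0\not\cong F_1$, and the colorings by depth are equitable with the same color graph. The blocks of $F_0$ are copies of the obstruction. The blocks of $F_1$ are topological minors of it: $K_2$ and $K_3$ in the first row, $K_4$ in the second, and $K_{2,3}$ in the third. The $4$-cycle is also a topological minor of each obstruction.

Glue copies of $F_0,F_0,F_1,F_1$, by their roots and in this order, to the vertices of a $4$-cycle, and call the result~$G$. Define $H$ likewise with the order $F_0,F_1,F_0,F_1$. Both graphs are in~$\cG$. In each of them the central cycle is the only block that is a $4$-cycle, so $G\not\cong H$.

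Let $\varphi$ be a bijection that maps each copy of $F_k$ in $G$ identically onto a copy of $F_k$ in~$H$. Given $v\in V(G)$, number the copies along the central cycle, starting with the one containing~$v$. Give distinct colors to the vertices of this copy. Color every other vertex by the number of its copy and its depth in that copy. Do the same in $H$, starting from $\varphi(v)$. These colorings are equitable and have the same color graph, so $(G,v)$ and $(H,\varphi(v))$ are CR-equivalent. Thus (b) fails.
\end{proof}

\section{Outerplanar multigraphs}\label{sec:multi}

Comparing depth with the order along the outer face is a familiar device in the study of queue layouts~\cite{HLR}. It leads to a direct proof here.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $G$ be a connected outerplanar multigraph with an equitable coloring and a singleton class~$\{r\}$. Its vertices can be placed on a circle so that the edges, drawn as chords, do not cross~\cite{BK}. Order the vertices along the circle, starting at~$r$, and let $(i,0),(i,1),\dots$ be the vertices of $C_i$ in this order. If $x$ lies strictly between the ends of an edge $uv$, then every path from $x$ to $r$ meets $u$ or~$v$. Hence
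\begin{equation}\label{eq:between}
\depth(x)>\min(\depth(u),\depth(v)).
\end{equation}

By~\eqref{eq:between}, an edge inside $C_i$ joins consecutive vertices of~$C_i$. If $K_{ii}>0$, all $K_{ii}$ such edges at $(i,0)$ go to $(i,1)$, which then has no others. Continuing, we find exactly $K_{ii}$ edges between $(i,2x)$ and $(i,2x+1)$ for each~$x$, and no other edge inside~$C_i$.

Now let $i\ne j$ with $K_{ij}>0$ and $\depth(i)\le\depth(j)$. Suppose that there are edges $uv$ and $u'v'$ with $u<u'$ in $C_i$ and $v'<v$ in~$C_j$. By~\eqref{eq:between}, $u'$ is not between $u$ and $v$, and $u$ is not between $u'$ and~$v'$. Therefore $u<v'<v<u'$, and the two edges cross, a contradiction. So the edges between $C_i$ and $C_j$ can be numbered $0,1,\dots,w_iK_{ij}-1$ in such a way that both ends are non-decreasing. Edge number $t$ must then join $(i,\lfloor t/K_{ij}\rfloor)$ to $(j,\lfloor t/K_{ji}\rfloor)$. The color graph thus determines~$G$.

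Conversely, if $\cG$ contains a non-outerplanar graph, it contains $K_4$ or $K_{2,3}$~\cite{CH}. In the first case, join a root to all vertices of two triangles, or to all vertices of three double edges. In the second case, join a root to two opposite vertices of a $4$-cycle, or to one end of each of two double edges. Each time we obtain two non-isomorphic multigraphs with underlying graphs in~$\cG$, and coloring by depth shows that they are CR-equivalent.
\end{proof}

\appendix

\section{Toolkit}\label{app:toolkit}

\subsection{Forbidden configurations}

\begin{lemma}\label{lem:forbidden}
Let $G$ be $\Theta$-free, let $r\in V(G)$, and let $Z$ be a set of neighbors of~$r$. Then $G-r$ contains none of the following.
\begin{enumerate}
\item[(F1)] Two internally disjoint paths of length at least $3$ between the same two vertices of~$Z$.
\item[(F2)] A connected subgraph $H$ and three paths from $H$ to $Z\setminus V(H)$, two of them of length at least~$2$, which meet $H$ only in their first vertices and are disjoint outside~$H$.
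\item[(F3)] A connected subgraph disjoint from $Z$ and joined to $Z$ by a matching of size~$3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (F1), the path of length $2$ through $r$ completes a subdivision of~$\Theta$. In (F2), we obtain one by contracting $H$ and extending the three paths to~$r$. In (F3), take a spanning tree of the subgraph, and let $v$ be the median of the three matched vertices in this tree. At most one of them equals~$v$. The tree paths from $v$ to them, followed by the matching edges, give (F2) with $H=\{v\}$.
\end{proof}

\subsection{Intervals and columns}

Let $R$ be a full sorted graph. To the vertex $v$ of rank $x\in\{0,\dots,w_i-1\}$ in $C_i$ we assign the open interval $I(v)=(x/w_i,(x+1)/w_i)$. If an edge class has $m$ pieces, the $k$-th of them consists of the vertices of its colors whose intervals lie in $((k-1)/m,k/m)$. We call this open interval the \emph{span} of the piece.

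For $t\in(0,1)$ that is not an endpoint of any $I(v)$, the \emph{column} at $t$ is the set of vertices whose intervals contain~$t$. It has one vertex of each color. We write $R(p,q)$ for the union of the columns at points of $(p,q)$. A vertex set is called connected if it induces a connected subgraph.

\begin{lemma}[Columns]\label{lem:columns}
Let $R$ be full and sorted, and suppose that $\Kt$ is connected.
\begin{enumerate}
\item[(a)] Every column is connected. If two consecutive columns meet at a point in the span of a piece, then they share a vertex or are joined by an edge of that piece.
\item[(b)] The components of $R$ can be listed so that, in every color class, earlier components precede later ones.
\item[(c)] If $R$ is connected, then $R(p,q)$ is connected whenever $0\le p<q\le1$.
\item[(d)] If $R$ is connected, its class sizes are determined by the numbers~$K_{ij}$.
\end{enumerate}
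\end{lemma}

\begin{proof}
If $R$ has no edges, it has one color and everything is clear. Otherwise every vertex lies in a piece. Two vertices of a column with adjacent colors lie in a common piece, so they are adjacent by fullness. Thus a column induces a copy of~$\Kt$. If consecutive columns meet in the span of a piece with colors $i,j$, this piece contains the vertex of color $i$ of the first column and the vertex of color $j$ of the second. These are equal or adjacent, which proves~(a).

Call $u\in(0,1)$ a \emph{gap} if it lies in no span. Then each vertex lies on one side of~$u$, and no edge joins the two sides. By~(a), the components of $R$ are the unions of the maximal runs of columns not interrupted by a gap. This gives (b) and~(c).

The equations $w_iK_{ij}=w_jK_{ji}$ determine the class sizes, and hence the numbers of pieces of all edge classes, up to a common factor. If these numbers of pieces had a common divisor $g>1$, then $1/g$ would be a gap. So for connected $R$ their greatest common divisor is~$1$, which fixes the factor.
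\end{proof}

\section{Proof of the Fullness Lemma}\label{app:full}

Let $\{r\}$ be the singleton class. For $d\ge1$, the vertices of depth less than $d$ form a connected set, and contracting it gives a vertex adjacent to all vertices of depth~$d$.

\smallskip
\noindent\textbf{Pieces with two colors.}
Consider a piece with colors $i\ne j$, where $\depth(i)\le\depth(j)$. Suppose that it has a cycle of length at least~$6$. Then $i$ is not the root color. Contracting the vertices of depth less than $\depth(i)$ gives a vertex adjacent to every second vertex of the cycle, and thus a $Q_3^-$ minor. So there is no such cycle.

If $v_0v_1v_2\ldots$ is a longest path of the piece, the only possible neighbors of $v_0$ in the piece are therefore $v_1$ and~$v_3$. Hence the common degree on one side of the piece is $1$ or~$2$. In the first case the piece is a star. In the second case, suppressing the vertices on that side gives a connected regular loopless multigraph whose underlying graph is a tree. A leaf of this tree sends all its edges to one neighbor, which by regularity has no other edges. So the multigraph has two vertices, and the piece is some~$K_{2,m}$.

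\smallskip
\noindent\textbf{Pieces with one color.}
Suppose that a piece inside $C_i$ is not complete. Being connected and regular, it contains a cycle $\Gamma$ of length at least~$4$. Let $h$ be a color adjacent to $i$ with $\depth(h)=\depth(i)-1$. From each piece with colors $h,i$ that meets~$\Gamma$, choose one vertex of color~$h$, and let $Z$ be the set of chosen vertices. These pieces are complete bipartite, so each vertex of $\Gamma$ has exactly one neighbor in~$Z$, and each vertex of $Z$ has a neighbor on~$\Gamma$.

If $|Z|=1$, we have a subdivision of~$W_4$. Otherwise $h$ is not the root color, and we contract the vertices of depth less than $\depth(h)$ into~$r$. By (F3), $Z$ has only two vertices $z,z'$. If both have at least two neighbors on~$\Gamma$, then $\Gamma$ contains two disjoint paths between the two neighborhoods, which gives (F1). So we may assume that $z'$ has a single neighbor $x$ on~$\Gamma$. Let $x_1,x,x_2,x_3$ be consecutive on~$\Gamma$. The paths $zx_1x$, $zx_3x_2x$ and $zrz'x$ form a copy of~$\Theta$, a contradiction. \qed

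\section{Sorting a graph between two terminals}\label{app:split}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $R$ be connected, full and sortable. Let $X$ be a nonempty union of color classes, divided into a set $X^-$ of \emph{negative} vertices and a set $X^+$ of \emph{positive} vertices so that both signs occur in every class of~$X$. Add to $R$ a new path $z^-rz^+$, join $z^-$ to all of $X^-$, and join $z^+$ to all of~$X^+$. If the resulting graph is $\Theta$-free, then $R$ has a sorting in which the negative vertices precede the positive ones in every class of~$X$.
\end{lemma}

\begin{proof}
Fix a sorting of~$R$. Two disjoint paths from $X^-$ to $X^+$ in $R$ would give (F1). By Menger's theorem, some vertex $s$ of $R$ meets all such paths; call any such vertex a \emph{separator}. No component of $R-s$ contains both signs.

Let $S$ be the color class of $s$, let $I(s)=(p,q)$, and put $A=R(0,p)$ and $B=R(q,1)$. These sets avoid $s$ and cover $S\setminus\{s\}$, and every vertex outside them has its interval inside~$I(s)$. Each of $A$ and $B$, if nonempty, is connected and meets every color class. It therefore has a well-defined sign, that of its vertices in~$X$.

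Let $U(s)$ be the union of the components of $R-s$ that meet $A\cup B$. Choose the separator $s$ so that $I(s)$ is as long as possible and, subject to this, $U(s)$ is as small as possible.

\smallskip
\noindent\textbf{Case 1: one of $A,B$ is empty, or they have different signs.}
After reversing the sorting if necessary, $A$ is empty or negative, and $B$ is empty or positive. If $S\subseteq X$, then $S$ is already in the required order.

Remove the color of $s$ from~$\Kt$, and let $\tau$ be a remaining component that contains a color of~$X$. List the components of the subgraph of $R$ with colors in $\tau$ as in Lemma~\ref{lem:columns}(b). Each of them meets $X$ and avoids~$s$, so it has a sign. Those meeting $A$ are negative and come first. Those meeting $B$ are positive and come last.

The remaining components have all their intervals inside~$I(s)$, and we may permute them freely. Indeed, a piece with colors in $\tau$ lies inside one component. Moreover, for a color $j\in\tau$ adjacent to $c(s)$, all vertices of color $j$ in these components lie in the same piece as~$s$. We put the negative components before the positive ones. Doing this for every $\tau$ gives the required sorting.

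\smallskip
\noindent\textbf{Case 2: $A$ and $B$ are nonempty and have the same sign.}
Since sortings can be reversed, the statement is symmetric in the signs, and we may assume that both sets are negative. Every class of $X$ has a positive vertex, which lies outside $A\cup B$ and so has its interval inside~$I(s)$. It follows that $s\notin X^-$ and that $X\cap A\cap B=\emptyset$.

A \emph{fork} is a pair of paths in $R$ from $s$ to $X^-$ that share only~$s$. Apart from~$s$, they lie in components of $R-s$ containing negative vertices, so they avoid any path from $s$ to~$X^+$. Extend the two paths of a fork to~$z^-$, and extend a path from $s$ to $X^+$ by $z^+rz^-$. We obtain three internally disjoint paths of lengths at least $2$, $2$ and~$3$. As there is no subdivision of~$\Theta$,
\begin{equation}\label{eq:fork}
\text{both paths of every fork have length $1$.}
\end{equation}

\emph{A fork exists.} Otherwise, by Menger's theorem, a vertex $s'\ne s$ meets all paths from $s$ to~$X^-$. Then $s'$ is a separator. For every small $\varepsilon>0$, the connected sets $R(0,p+\varepsilon)$ and $R(q-\varepsilon,1)$ contain $s$ and a negative vertex, so both contain~$s'$. Hence $I(s')\supseteq I(s)$. By the choice of $s$ the intervals are equal, and $s'$ defines the same sets $A$ and~$B$. A component of $R-s'$ meeting $A\cup B$ contains a negative vertex, so it avoids~$s$. Thus $U(s')\subseteq U(s)$. But $s'$ lies on a path from $s$ to a negative vertex of~$A$, so $s'\in U(s)\setminus U(s')$. This contradicts the choice of~$s$.

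\emph{Every negative vertex is adjacent to~$s$.} By~\eqref{eq:fork}, $s$ has two negative neighbors $x_1,x_2$. For any other negative vertex~$x$, take a shortest path from $x$ to $\{s,x_1,x_2\}$, and extend it to $s$ if it ends at $x_1$ or~$x_2$. It forms a fork with one of the edges $sx_1$, $sx_2$, so it is the edge~$xs$.

\emph{The set $X$ is a triangle.} Suppose that $A$ contains two vertices $x,x'$ of~$X$. The edge $sx$ followed by a path in $A$ to~$x'$, together with an edge from $s$ to $X\cap B$, would contradict~\eqref{eq:fork}. So $X\cap A$ is a single vertex~$a$, and likewise $X\cap B$ is a single vertex~$b$. As $A$ meets every class, $X$ is one color class. We have $I(a)\supseteq(0,p)$, while the interval of a positive vertex lies inside~$I(s)$. Therefore
\[
\frac1{|S|}\le p\le\frac1{|X|}\le\frac1{|S|},
\]
and the same holds for $1-q$. Hence $|S|=|X|=3$ and $I(s)=(\frac13,\frac23)$. Since $s$ is adjacent to $a$ and~$b$, the piece containing these edges has span $(0,1)$. If $X\ne S$, the middle vertex of~$X$, which is positive, would be adjacent in $R-s$ to the first vertex of~$S$, which lies in~$A$. This is impossible. So $X=S=\{a,s,b\}$ is a triangle, and $s$ is its only positive vertex.

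If the span of another piece contained~$\frac13$, Lemma~\ref{lem:columns}(a) would give a path from $s$ to $a$ avoiding $b$ and the edge~$sa$. With the edge $sb$, this contradicts~\eqref{eq:fork}. The same applies to~$\frac23$. Thus every piece other than the triangle lies within one third of $(0,1)$. Exchanging the last two thirds of every color class gives a sorting in which $s$ is the last vertex of~$X$.
\end{proof}

\section{Proof of the Sorting Lemma}\label{app:sort}

We use induction on $|V(G)|+|E(G)|$, the one-vertex graph being trivial. Let $\{r\}$ be the singleton class. Each edge class at $r$ has a single piece, so it suffices to sort each component of $G-r$. Take such a component and a color class $Z$ of it that is adjacent to~$r$. The component, the vertex $r$ and the edges from $r$ to $Z$ form a graph satisfying the hypotheses. By induction we may assume that this graph is $G$ itself. So $G-r$ is connected, and the neighborhood of $r$ is one color class~$Z$. Below, (F1)--(F3) refer to this $r$ and~$Z$.

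\smallskip
\noindent\textbf{Parts and ports.}
A \emph{part} is a component of $G-r-Z$, and its \emph{type} is its set of colors. Different types are disjoint. A color of a type is a \emph{port} if its vertices have neighbors in~$Z$. Every type has a port.

Every part $R$ is sortable. To see this, contract $Z\cup\{r\}$ into a new root, keep only $R$ and the edges from the root to the vertices of one port in~$R$, and apply induction. By Lemma~\ref{lem:columns}(d), parts of the same type have the same number of vertices of each color.

\smallskip
\noindent\textbf{Cells and hubs.}
Consider an edge class of $G-r$ incident with~$Z$. Its pieces partition $Z$ into sets of equal size, its \emph{cells}. The edge class is \emph{wide} if its cells have at least two vertices. There are two possibilities.
\begin{itemize}
\item The edge class joins $Z$ to a port~$j$. The neighborhood in $Z$ of a vertex of color $j$ is then a cell, and we call the vertex a \emph{hub} of this cell. The port is \emph{wide} if the edge class is.
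\item The edge class lies inside~$Z$. Its cells are then cliques, and they are the components of $G[Z]$. There is at most one such edge class.
\end{itemize}
Two vertices of a cell are joined by a \emph{short path} of the edge class: a path of length $2$ through a hub in the first case, and an edge in the second. No vertex is a hub for two different cells or for two different edge classes.

\subsection{Step 1: types with a wide port and a second port}

Suppose that some type has a wide port $j$ and another port~$k$. We show that $G$ is then sortable. In this step, parts are of this type and cells are those of~$j$.

All vertices of color $j$ in a part $R$ are hubs of the same cell, which we denote by $B(R)$. Otherwise, two hubs of different cells and a vertex of color $k$ could be matched into~$Z$, giving (F3).

We now use a balanced digraph, as is done in the proof of the Chord Above Property in~\cite{CCV}. Its vertices are the cells. For each edge from a vertex of color $k$ in a part $R$ to a cell~$B$, it has an arc from $B(R)$ to~$B$. All in-degrees are equal by equitability. All out-degrees are equal because the cells have equally many hubs and the parts have the same class sizes. So in-degrees equal out-degrees, and every arc lies on a directed cycle.

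Consider a directed cycle $B_1,\dots,B_m$ with $m\ge2$, with indices taken modulo~$m$. Let its arc from $B_\ell$ come from an edge $x_\ell z_{\ell+1}$, where $x_\ell$ lies in a part $R_\ell$ and $z_{\ell+1}\in B_{\ell+1}$. The parts $R_\ell$ are distinct. Going from $z_\ell$ to a vertex of color $j$ in $R_\ell$, then to $x_\ell$, and then to $z_{\ell+1}$ gives a path of length at least~$3$. These paths form a cycle, and $z_1,z_2$ give (F1). Hence all arcs are loops.

So every vertex of a cell $B$ has a neighbor of color $k$ in a part $R$ with $B(R)=B$, and every such part sends an edge from color $k$ to~$B$. Suppose that there are at least two such parts. As $|B|\ge2$, we can choose distinct $R_1,R_2$ among them and distinct $z_1,z_2\in B$ so that $z_\ell$ has a neighbor of color $k$ in~$R_\ell$. Using a hub of color~$j$, each $R_\ell$ provides a path of length at least $3$ between $z_1$ and~$z_2$. This is again (F1), so each cell has exactly one part.

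Let $G'$ consist of~$Z$, the parts of our type, and the edges between $Z$ and color~$k$. We have shown that its components are the sets $V(R)\cup B(R)$. In particular, deleting the edges between $Z$ and color $j$ leaves $G$ connected, and the resulting graph has a sorting by induction. By Lemma~\ref{lem:columns}(b) applied to~$G'$, the sets $V(R)\cup B(R)$ appear one after another in this sorting. Each of them contains exactly one piece of the deleted edge class, so we have a sorting of~$G$.

\subsection{Step 2: extending an order of \texorpdfstring{$Z$}{Z}}

By Step~1, we may assume that each type is either \emph{narrow}, meaning that it has no wide port, or \emph{wide}, meaning that it has exactly one port and this port is wide. In both cases all ports of the type have the same cells, which are singletons for a narrow type.

By (F3), a part has neighbors in at most two cells of its type. If there are two, we call the part a \emph{link} between them, narrow or wide according to its type. Any vertex of one cell is then joined to any vertex of the other by a path through the link. This path has length at least~$3$, since no hub serves both cells. By (F1), two links of the same type never join the same two cells.

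Call a linear order of $Z$ \emph{admissible} if every cell of every edge class consists of consecutive vertices, and the two cells of every link are next to each other.

\begin{claim}\label{cl:extend}
Every admissible order extends to a sorting of~$G$.
\end{claim}

\begin{proof}
The edge class inside~$Z$, if any, is already in order, and we can treat the types separately. Fix a type with $N$ parts and cells $B_1<\dots<B_m$. List first the parts attached only to~$B_1$, then the link between $B_1$ and $B_2$ if there is one, then the parts attached only to~$B_2$, and so on.

Let $R$ be a link between $B_k$ and $B_{k+1}$, preceded by $\ell$ parts. Let $j$ be a port, with $a_j$ vertices in each part. The cells $B_1,\dots,B_k$ have $kNa_j/m$ hubs of color~$j$. Of these, $\ell a_j$ lie in earlier parts and none in later parts. So among the vertices of color $j$ in~$R$, the proportion attached to $B_k$ is $kN/m-\ell$. This number does not depend on~$j$, and it lies strictly between $0$ and $1$ because $R$ is a link.

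We can therefore apply Lemma~\ref{lem:split} to~$R$, with any $z^-\in B_k$ and $z^+\in B_{k+1}$, and with $X^\pm$ the neighborhood of $z^\pm$ in~$R$. It sorts $R$ so that, in each port, the hubs of $B_k$ precede those of~$B_{k+1}$. Sort the parts that are not links arbitrarily, and concatenate all these sortings along the list. In each port the hubs of $B_1,\dots,B_m$ now appear in this order, as required.
\end{proof}

\subsection{Step 3: an admissible order exists}

Let $\Lambda$ be the multigraph on $Z$ whose edges are the narrow links, of all types. It has no cycle by (F1), and no vertex of degree at least $3$ by (F2). So it is a disjoint union of paths. If no edge class is wide, concatenating these paths gives an admissible order. Otherwise we distinguish two cases. In both we use that the hubs of wide edge classes lie outside all narrow links.

\medskip
\noindent\textbf{Case 1: all wide edge classes define the same partition $\cP$ of~$Z$.}
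We take short paths and hubs from one fixed wide edge class. Let $\Gamma$ be the multigraph on $\cP$ with one edge for each link that has neighbors in two members of~$\cP$.

Suppose that $\Gamma$ has a cycle, possibly of length~$2$, and let $B$ be a cell on it. If the two links of the cycle at $B$ have a common neighbor in~$B$, we connect them there. Otherwise both are narrow, and we connect their neighbors in $B$ by a short path. Its hub, if any, lies in a part of wide type attached to~$B$, and hence in no link of the cycle. We obtain a cycle of $G-r$ that traverses at least two links, which gives (F1).

Suppose next that three edges of $\Gamma$ meet at a cell~$B$. They lead to three distinct cells. Let $H$ be induced by $B$ and one of its hubs, or by $B$ alone if the fixed edge class lies inside~$Z$. Each of the three links provides a path from $H$ to its other cell that meets $H$ only in its first vertex. These paths have length at least~$2$, since the hub has no neighbor in $Z\setminus B$. This is (F2).

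So $\Gamma$ is a disjoint union of paths, and we order the cells along them. It remains to order each cell~$B$. If a narrow link joins $B$ to the previous cell, let $u$ be its neighbor in~$B$. Define $v$ in the same way for the next cell. Each of $u,v$, when defined, is an end of a path of $\Lambda[B]$. We concatenate the paths of $\Lambda[B]$ so that $u$ comes first and $v$ comes last. This is possible unless $u$ and $v$ lie on the same path of $\Lambda[B]$ and that path misses a vertex $z\in B$. But then $u$ has two neighbors in~$\Lambda$, both different from~$z$. The two narrow links at $u$ and a short path from $u$ to $z$ would give (F2). We thus obtain an admissible order.

\medskip
\noindent\textbf{Case 2: the wide edge classes define at least two partitions of~$Z$.}
We will see that $Z$ then has four or six vertices.

\begin{claim}\label{cl:cell}
Let $B$ be a cell of a wide edge class~$\alpha$. Let $P_1,P_2$ be disjoint paths of $G-r$, where $P_\ell$ joins a vertex $z_\ell\in B$ to another vertex of~$Z$. If $\alpha$ has hubs, assume that both paths avoid some hub $y$ of~$B$. If $\alpha$ lies inside~$Z$, assume that both have length at least~$2$. Then $B\subseteq V(P_1)\cup V(P_2)$.
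\end{claim}

\begin{proof}
Suppose that $z\in B$ lies on neither path. Then (F2) is given by the paths $yz_1P_1$, $yz_2P_2$, $yz$ in the first case, and by the paths $P_1$, $z_1z_2P_2$, $z_1z$ in the second.
\end{proof}

Note that disjoint short paths of another edge class always satisfy the assumptions of the claim.

\smallskip
\emph{The possible partitions.}
There cannot be two different partitions into pairs. Indeed, they would form an alternating cycle $z_1z_2\ldots z_{2k}$ with $k\ge2$, which short paths turn into a cycle of $G-r$. At least one of the two edge classes has hubs, so both arcs between $z_1$ and $z_3$ would have length at least~$3$, giving (F1).

Hence the largest cell size $b$ is at least~$3$. Let $\alpha$ be an edge class attaining it, with partition~$\cP$. Let $\alpha'$ be any wide edge class with a partition $\cP'\ne\cP$. A cell $B\in\cP\setminus\cP'$ is contained in no cell of~$\cP'$, so it meets two cells $B_1,B_2\in\cP'$. By Claim~\ref{cl:cell},
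\[
B\subseteq\{z_1,z_1',z_2,z_2'\}
\qquad\text{for all } z_\ell\in B\cap B_\ell \text{ and } z_\ell'\in B_\ell\setminus\{z_\ell\}.
\]
If neither $B_1$ nor $B_2$ were contained in~$B$, we could choose $z_1',z_2'\notin B$ and obtain $b\le2$. So we may assume that $B_1\subseteq B$, and then $|B_1|=2$. Thus $\cP'$ is a partition into pairs, and $\cP,\cP'$ are the only partitions defined by wide edge classes. They have no cell in common, so the argument applies to every $B\in\cP$. Either $b=4$ and each cell of $\cP$ consists of two pairs of~$\cP'$, or $b=3$ and each consists of one pair and one further vertex.

If $b=4$, put $n=4$ and take a cell $\{z_1,z_2,z_3,z_4\}\in\cP$ with pairs $z_1z_2$ and $z_3z_4$. If $b=3$, put $n=6$ and take cells $\{z_1,z_2,z_3\},\{z_4,z_5,z_6\}\in\cP$ with pairs $z_1z_2$, $z_3z_4$ and $z_5z_6$. Let $\Pi$ be the path that joins $z_\ell$ to $z_{\ell+1}$ by a short path of $\alpha'$ for odd~$\ell$, and by a short path of $\alpha$ for even~$\ell$. At least one of $\alpha,\alpha'$ has hubs. Hence vertices $z_\ell$ with non-consecutive indices are at distance at least $3$ along~$\Pi$.

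\smallskip
\emph{The path $\Pi$ contains all of~$Z$.}
Otherwise, take a shortest path $L$ in the connected graph $G-r$ from $\Pi$ to $Z\setminus V(\Pi)$, and let $v$ be its first vertex. Suppose that $v$ lies on the segment of $\Pi$ from $z_1$ to~$z_2$. Then $L$, preceded by the edge $z_1v$ if $v$ is a hub, starts at one of $z_1,z_2$ and avoids the other. If $\alpha$ has hubs, this path avoids the hub of $\Pi$ between $z_2$ and~$z_3$. If $\alpha$ lies inside~$Z$, it has length at least~$2$, because its ends lie in different components of $G[Z]$. Together with the segment from $z_3$ to~$z_4$, it contradicts Claim~\ref{cl:cell}. By symmetry, $v$ is not on the last segment either. So $v$ is at distance at least $2$ along $\Pi$ from both ends. Then $L$ and the two subpaths of $\Pi$ from $v$ to its ends give (F2).

\smallskip
\emph{The order $z_1<\dots<z_n$ is admissible.}
All cells consist of consecutive vertices. A narrow link is disjoint from~$\Pi$, so by (F1) it joins consecutive vertices. The only two cells of one wide edge class that are not next to each other are $\{z_1,z_2\}$ and $\{z_5,z_6\}$. A link between them would avoid the subpath of $\Pi$ from $z_2$ to~$z_5$, because every hub on that subpath is adjacent to $z_3$ or~$z_4$. This subpath and a path through the link would give (F1).

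\medskip
In all cases $Z$ has an admissible order, and Claim~\ref{cl:extend} completes the proof of Lemma~\ref{lem:sort}. \qed

\end{document}
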